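# Exact Optimal Randomized Pricing with a Single Point

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller knows the conversion rate $q$ at one historical price, or an interval containing it, and knows that the value distribution is $\alpha$-strongly regular. Which random price guarantees the largest fraction of the full-information revenue? Earlier work approximates the answer by linear programs of growing size. We determine the form of the optimal mechanism for every $\alpha\in[0,1]$ and every interval.

For regular distributions, the maximin ratio is the reciprocal of the minimum of an explicit convex function of one variable. It equals $(1-\mu)/\log(1/\mu)$, with $\mu=q\log(1/q)/(1-q)$, whenever $q\le q^*\approx0.2333$. The rate $q^*$ is the most informative one and yields $68.40\%$.

For monotone hazard rate (mhr) distributions, the ratio is given exactly by a program in four variables. As $q\to0$ it is asymptotic to $1/\log\log(1/q)$, which corrects the previously stated order $1/\log(1/q)$.

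## 1 Introduction

A firm that has only ever charged one price $w$ has observed one point of its demand curve. Allouah, Bahamou and Besbes (2023), henceforth ABB, showed that this point supports strong revenue guarantees when demand is regular or mhr. They found the best deterministic price in closed form. For randomized prices, they gave linear programs of size $N$ with error $O(1/\sqrt N)$. Bahamou, Besbes and Mouchtaki (2024) later obtained error $O(1/N)$ for bounded values. Neither result identifies the optimal mechanism or its exact value.

Our main contribution is to solve the randomized problem without discretization. Theorem 1 shows that, for every $\alpha$ and every interval of conversion rates, the optimal prices up to $w$ occupy at most three points or intervals. They carry at most two atoms, and their density is determined by a renewal equation. The density above $w$ is explicit. The seller's problem thus reduces exactly to one with at most six real parameters.

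For the two focal classes the answer is simpler.

- **Regular distributions (Theorem 2).** The optimal price is log-uniform on an interval ending at $w$, with a possible atom at $w$ and a possible tail above $w$. One parameter remains.
- **Mhr distributions (Theorem 3).** The same form is optimal once one more atom is allowed, at the lowest price.

| Conversion rate $q$ | Best deterministic price | Randomized, ABB's estimate | Randomized, exact | Lowest price $/\,w$ |
|---|---|---|---|---|
| 0.01 | 18.18% | 31.12% | 31.08% | 0.047 |
| $q^*\approx0.2333$ | 65.14% | – | 68.40% | 0.443 |
| 0.25 | 66.67% | 67.75% | 67.77% | 0.462 |
| 0.50 | 50.00% | 55.99% | 56.02% | 0.759 |
| 0.75 | 25.00% | 41.35% | 41.45% | 0.938 |

**Table 1: Maximin ratio against regular distributions.** The deterministic column evaluates ABB's formula. Their randomized estimates have a stated tolerance of 1%. The last two columns are rounded evaluations of Theorem 2.

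We also obtain sharp asymptotics at both ends of the range of $q$. These show that a small conversion rate is far more informative under mhr demand than was thought.

### 1.1 Literature review

Our starting point is ABB's reduction of Nature's problem to two one-parameter families, which we restate as Proposition 1. ABB also used a log-uniform price on $[qw,w]$, and the tail density $g'/g$ that appears below, to bound rates of convergence. The deterministic case with a known median is due to Azar and Micali (2012).

Bahamou et al. (2024) extend the reduction and the linear programs to several historical prices. Tang, Tao and Wang (2026) treat deterministic pricing from other statistics of an $\alpha$-regular distribution.

Exact randomized mechanisms are known in several models without shape restrictions. Price densities proportional to $1/p$ appear under support information in Bergemann and Schlag (2008) and Eren and Maglaras (2010). Carrasco et al. (2018) use duality under moment information, and we also argue by duality. The positivity argument in Lemma A-1 is a classical one for Volterra equations; see Gripenberg, Londen and Staffans (1990).

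## 2 Problem formulation and approach overview

A buyer's value $v\ge0$ has distribution $F$ with finite mean. Write $\bar F(p)=\mathbb P(v\ge p)$.

**Classes of distributions.** Fix $\alpha\in[0,1]$ and put $\beta=1-\alpha$. A distribution is *$\alpha$-strongly regular* if it has a positive density on an interval, apart from a possible atom at the upper end, and $\beta v-\bar F(v)/F'(v)$ is nondecreasing. The regular class is $\alpha=0$ and the mhr class is $\alpha=1$. Let
$$\Gamma(x)=(1+\beta x)^{-1/\beta},\qquad\text{with }\Gamma(x)=e^{-x}\text{ if }\beta=0 .$$
Differentiation shows that for such $F$ the function $\Gamma^{-1}\circ\bar F$ is convex on $\{\bar F>0\}$.

**Performance.** We normalize $w=1$. The seller knows that $\bar F(1)\in I=[q,q_h]$, where $0<q\le q_h<1$. Let $\mathcal F_\alpha(I)$ be the set of $\alpha$-strongly regular distributions with this property. The maximin ratio is
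$$\mathcal R_\alpha(I)=\sup_{\Psi}\ \inf_{F\in\mathcal F_\alpha(I)}\frac{\int p\bar F(p)\,\Psi(dp)}{\sup_p p\bar F(p)},$$
where $\Psi$ ranges over all price distributions. We write $\mathcal R_\alpha(q)$ when $q_h=q$.

**Notation.** Let
$$\gamma=\Gamma^{-1}(q),\qquad \eta=\Gamma^{-1}(q_h)\le\gamma,\qquad \mu=\int_0^1\Gamma(\gamma s)\,ds\in(q,1).$$
For $r\in[0,1)$ and $p\in(0,1]$, define
$$D_r(p)=\Gamma\Big(\gamma\,\frac{(p-r)^+}{1-r}\Big).$$
We extend this by continuity in $r$, so that $D_1(p)=1$ for $p<1$ and $D_1(1)=q$. For $p\ge0$, define
$$H(p)=\Gamma(\eta p),\qquad g(p)=pH(p),\qquad \varepsilon(p)=\frac{\eta p}{1+\beta\eta p},\qquad G=\sup_{p\ge1}g(p).$$
We have $g'=H(1-\varepsilon)$, so $g$ increases exactly while $\alpha\eta p<1$. Hence $G=q_h$ if $\alpha\eta\ge1$. Otherwise $G=v_\alpha/\eta$, where $v_\alpha=\alpha^{\alpha/\beta}$, $v_0=1$ and $v_1=1/e$. Finally, $\log^+=\max\{\log,0\}$ and $\delta_p$ is the unit mass at $p$.

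**Approach overview.** We first optimize the prices above 1, which leaves a convex program over measures on $(0,1]$. We then use its optimality conditions to count the points of the support at which Nature's constraint is slack. There are at most two. On the rest of the support, the binding constraint determines the mechanism.

## 3 Reduction of the seller's problem

The first proposition is ABB's reduction, in a convenient form. Both propositions below are proved in Appendix A.

**Proposition 1 (ABB).** *A price distribution $\Psi$ guarantees the ratio $c$ against $\mathcal F_\alpha(I)$ if and only if*
$$\int_{(0,1]}pD_r(p)\,\Psi(dp)\ge cr\quad(0<r<1),\qquad \int_{[0,r]}g\,d\Psi\ge c\,g(r)\quad(r\ge1).$$

For a measure $m$ on $(0,1]$ with $\int m(dp)/p<\infty$, put
$$S(r)=\int D_r\,dm-r,\qquad A(m)=\int H\,dm .$$
The function $S$ is continuous on $[0,1]$. Consider the program
$$\text{minimize}\quad J(m)=\int\frac{m(dp)}p+\log^+\frac G{A(m)}\qquad\text{subject to}\quad S\ge0\text{ on }[0,1]. \tag{P}$$
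The constraint at $r=1$ reads $m((0,1))+q\,m(\{1\})\ge1$. Every feasible $m$ therefore has $A(m)>q_h$.

**Proposition 2.** *The minimum in (P) is attained and equals $1/\mathcal R_\alpha(I)$. For any feasible $m$, the price distribution*
$$\Psi_m(dp)=\frac1{J(m)}\left[\frac{m(dp)}p+\mathbf 1\{p>1,\ g(p)>A(m),\ g'(p)>0\}\,\frac{g'(p)}{g(p)}\,dp\right] \tag{1}$$
*guarantees the ratio $1/J(m)$.*

We can now state the main structural result.

**Theorem 1 (Structure of optimal mechanisms).** *Fix $\alpha\in[0,1]$ and $I$. Let $m$ be any optimal solution of (P), and let $\Sigma$ be its support.*

*(i) The set $\Sigma$ consists of the following pieces, in increasing order. Some may be absent, and $[b,1]$ may reduce to $\{1\}$.*

| Class | Pieces of $\Sigma$ |
|---|---|
| $\alpha=0$ | $[b,1]$ |
| $0<\alpha\le1/2$ | $[a,a'],\ \{u\},\ [b,1]$ |
| $1/2<\alpha<1$ | $\{a\},\ [b,b'],\ \{u\}$ |
| $\alpha=1$ | $\{a\},\ [b,1]$ |

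*The measure $m$ has at most two atoms. They can lie only at $1$ and at the points in braces.*

*(ii) On each nondegenerate interval of $\Sigma$ we have $S=0$, and $X(r)=m((r,1))$ satisfies*
$$X(r)=\frac{1-r}\gamma+\mathbb E\,X\big(r+(1-r)T\big),\qquad \mathbb P(T>t)=(1-t)\,\Gamma(\gamma t)^{1+\beta}\quad(0\le t\le1). \tag{2}$$
*This equation determines $X$ on the interval from its values to the right. On an interval $[b,1)\subset\Sigma$, the measure $m$ has constant density $1/(1-\mu)$.*

Thus $m$ is determined by the endpoints of the pieces and the masses of the atoms, which are at most six numbers.

### 3.1 Key ideas and proof of Theorem 1

For $r\le p\le1$ and $r<1$, the hazard rate and the density of $D_r$ are
$$\theta_r(p)=\frac1{y_r+\beta p},\qquad k_r(p)=\theta_r(p)D_r(p),\qquad\text{where } y_r=\frac{1-r}\gamma-\beta r .$$
The hazard rate $\theta_r(p)$ increases in $r$, and
$$k_r'=-(1+\beta)\theta_rk_r,\qquad k_r''=(1+\beta)(1+2\beta)\theta_r^2k_r .$$
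In particular, $k_r/k_s$ is nonincreasing in $p$ when $r\ge s$. Put $E_r(p)=k_r(p)(1-p)/(1-r)$, which equals $\partial_rD_r(p)$ for $r<p$.

We use three lemmas, proved in Appendix A.

**Lemma 1.** *Let $m$ be feasible.*

*(a) If $0<r<1$ and $S(r)=0$, then $m(\{r\})=0$ and $\int_{(r,1]}E_r\,dm=1$.*

*(b) Suppose $u<v$ and $m((u,v))=0$. If $m([v,1))>0$, then $S$ is strictly convex on $[u,v]$. Otherwise $S$ has slope $-1$ there.*

**Lemma 2.** *Let $m$ be feasible.*

*(a) If $m$ is supported on $[r,1]$, where $0<r<1$ and $S(r)=0$, then $r\ge\mu$.*

*(b) $\log(A(m)/q_h)\ge\varepsilon(1)(1-\mu)/2$.*

*(c) If $\alpha\ge1/2$ and $A(m)\le G$, then $\varepsilon(1)<0.71$.*

**Lemma 3.** *Let $m$ be optimal. There are a finite measure $\nu$ on $\{r\in[0,1]:S(r)=0\}$ and a number $\lambda\in[0,1/A(m)]$, with $\lambda=0$ if $A(m)>G$, such that*
$$\varphi(p)=\frac1p-\lambda H(p)-\int D_r(p)\,\nu(dr)$$
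*is nonnegative on $(0,1]$ and vanishes $m$-almost everywhere.*

Call a point $u\in\Sigma\cap(0,1)$ *tight* if $S(u)=0$ and *free* if $S(u)>0$. Step 1 derives necessary conditions at a free point. Step 2 counts the free points, and Step 3 deduces the theorem.

**Step 1: Conditions at a free point.** If $\Sigma=\{1\}$ there is nothing to prove, so assume otherwise. The function $\varphi$ is continuous on $(0,1)$, vanishes on $\Sigma\cap(0,1)$, and tends to infinity at $0$. Hence $a=\min\Sigma$ lies in $(0,1)$.

Put $h=\lambda g$ and $n(p)=p^{-2}+\lambda H'(p)$. Then
$$p^2n=1-h\varepsilon,\qquad -p^3n'=2-(1+\beta)h\varepsilon^2,\qquad p^4n''=6-(1+\beta)(1+2\beta)h\varepsilon^3. \tag{3}$$
If $\lambda>0$, then $q_h<A(m)\le G$, so $\alpha\eta<1$. In that case $\varepsilon<1$ and $h\le\lambda q_h<1$ on $(0,1]$. Hence, whether or not $\lambda>0$, we have $n>0>n'$ on $(0,1]$.

The function $\varphi$ is locally Lipschitz on $(0,1)$, with right derivative
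$$\varphi'(p+)=\int_{[0,p]}k_r(p)\,\nu(dr)-n(p). \tag{4}$$
Since $\varphi'(a+)\ge0$, the measure $\nu$ charges $[0,a]$. By Lemma 1(b), $S$ has at most one zero in $[0,a]$, and clearly $S(0)>0$. So the restriction of $\nu$ to $[0,a]$ is a single atom, at some $r_0>0$. With $Q=n/k_{r_0}$, equation (4) and Lemma 2(a) give
$$\nu(\{r_0\})\ge Q(a),\qquad r_0\ge\mu. \tag{5}$$

Now let $u$ be free, and put $K_u(p)=\int_{[0,u)}k_r(p)\,\nu(dr)$. The measure $\nu$ vanishes near $u$, so $\varphi'=K_u-n$ there. Since $u$ minimizes $\varphi$,
$$K_u(u)=n(u),\qquad K_u'(u)\ge n'(u). \tag{6}$$
Let $\tau(dr)=uD_r(u)\,\nu(dr)$ on $[0,u)$, and let $x_r=u\theta_r(u)$. With $h$ and $\varepsilon$ evaluated at $u$, the equation $\varphi(u)=0$ together with (3) and (6) gives
$$\int d\tau\le1-h,\qquad\int x_r\,d\tau=1-h\varepsilon,\qquad\int x_r^2\,d\tau\le\frac2{1+\beta}-h\varepsilon^2. \tag{7}$$

**Step 2: Counting free points.**

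*Case 1: if $\alpha=0$, there is no free point.* At a free point $u$, (7) gives
$$\int(x_r-1)^2\,d\tau\le-h(1-\varepsilon)^2\le0 .$$
Hence $x_{r_0}=1$. This means $y_{r_0}=0$, that is, $r_0=1/(1+\gamma)=q$. It contradicts $r_0\ge\mu>q$.

*Case 2: if $0<\alpha\le1/2$, there is at most one free point.* Let $\kappa=1+1/\beta>2$. We can write
$$k_r(p)=c_r(p+d_r)^{-\kappa},\qquad-\lambda H'(p)=c\,(p+d)^{-\kappa},$$
where $c_r>0$, $c\ge0$, $d_r=y_r/\beta$ and $d=1/(\beta\eta)$. Since $1/\beta\le2$,
$$r_0\ge\mu\ge\int_0^1(1+\beta\gamma s)^{-2}ds=\frac1{1+\beta\gamma}.$$
Therefore $d_r\le0$ for all $r\ge r_0$.

Suppose $u<v$ are both free, and let $W=p^\kappa(K_u-n)$. By (6), $W(u)=0$ and $W'(u)\ge0$. Near $v$, the function
$$p^\kappa(K_v-K_u)=\int_{[u,v)}c_r(1+d_r/p)^{-\kappa}\,\nu(dr)$$
is nonnegative and nonincreasing. Applying (6) at $v$ therefore gives $W(v)\le0$ and $W'(v)\ge0$.

In the variable $\omega=1/(p+d)$, differentiation gives
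$$\frac{(p+d)^{\kappa+1}}{\kappa p^{\kappa-1}}\,W'(p)=cd-\int_{[0,u)}\frac{c_r|d_r|\,\nu(dr)}{(1-(d-d_r)\omega)^{\kappa+1}}-\frac{\kappa-2}\kappa\cdot\frac{\omega^{1-\kappa}}{(1-d\omega)^2}.$$
The integrand is convex in $\omega$, and the last fraction is strictly log-convex. So the right side is strictly concave in $\omega$. It is nonnegative at $p=u$ and at $p=v$, hence positive between them. This gives $W(v)>W(u)=0$, a contradiction.

*Case 3: if $\alpha>1/2$, every free point is $\min\Sigma$ or $\max\Sigma$.* Define
$$Y=(1+\beta)\frac n{-n'}-\beta p .$$
Then $Q'$ has the sign of $Y-y_{r_0}$. Also $Y'$ has the sign of $(1+\beta)nn''-(1+2\beta)n'^2$, and by (3),
$$p^6\big[(1+\beta)nn''-(1+2\beta)n'^2\big]=2\alpha-(1+\beta)N, \tag{8}$$
where
$$N=h\varepsilon\big[6-4(1+2\beta)\varepsilon+(1+\beta)(1+2\beta)\varepsilon^2\big].$$

If $\lambda=0$, then $N=0$. If $\lambda>0$, the relations $ph'=h(1-\varepsilon)$ and $p\varepsilon'=\varepsilon(1-\beta\varepsilon)$ give
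$$pN'=h\varepsilon\,\big(2-(1+\beta)\varepsilon\big)\big[6-6(1+2\beta)\varepsilon+(1+2\beta)(1+3\beta)\varepsilon^2\big].$$
For $\varepsilon<1$, the last bracket decreases in $\beta\in[0,1/2]$, so it is at least $6-12\varepsilon+5\varepsilon^2$. This is positive because $\varepsilon<0.71$ by Lemma 2(c). Thus $N$ increases strictly from $N(0+)=0$.

In either case there is $p^*\in(0,1]$ such that $Y'>0$ on $(0,p^*)$ and $Y'<0$ on $(p^*,1]$.

Let $u$ be free. Since $K_u/k_{r_0}$ is nonincreasing, (6) implies $Q'(u)\le0$, that is, $Y(u)\le y_{r_0}$.

Suppose first that $u\le p^*$. Then $Q$ is strictly decreasing on $[a,u]$. If $a<u$, then (4) and (5) give
$$\varphi'(p+)\ge k_{r_0}(p)\big(Q(a)-Q(p)\big)>0\qquad(a<p<u). \tag{9}$$
This contradicts $\varphi(a)=\varphi(u)=0$. So $u=a$.

Suppose next that $u>p^*$. Let $\sigma=(1+2\beta)/(1+\beta)$ and $\Phi(x)=\int_1^xs^{-\sigma}ds$. By (8), $nn''<\sigma n'^2$ on $[u,1]$, so $\Phi\circ n$ is strictly concave there. By Cauchy–Schwarz, $K_uK_u''\ge\sigma K_u'^2$, so $\Phi\circ K_u$ is convex. Together with (6), this yields $K_u>n$ on $(u,1]$.

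By (4), $\varphi$ is then strictly increasing on $[u,1)$. Moreover $\varphi(1)\ge\varphi(1-)>0$. Hence $m((u,1])=0$ and $u=\max\Sigma$.

*Case 4: if $\alpha=1$, every free point is $\min\Sigma$.* This refinement of Case 3 is Lemma A-2 in Appendix A.

**Step 3: The support and the density.** The free points divide $(0,1)$ into finitely many open intervals. Within each of them, all points of $\Sigma$ are tight.

A gap of $\Sigma$ cannot have two tight endpoints, since Lemma 1(b) would make $S$ negative between them. Hence $\Sigma$ meets each of these open intervals in an interval or not at all. If it meets the last one, it extends to $1$, since otherwise $S$ would leave zero with slope $-1$. Tight points carry no atoms, by Lemma 1(a). Combined with Step 2, this proves (i).

At a tight point $r$, integrating by parts in Lemma 1(a) gives
$$E_r(r)X(r)+\int_r^1E_r'(s)X(s)\,ds=1.$$
Since $E_r(r+(1-r)t)=\gamma(1-r)^{-1}\,\mathbb P(T>t)$, this is (2).

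Take two continuous solutions of (2) on $[b,b']$ that agree on $[b',1]$. Their difference $\Delta$ satisfies $\Delta(r)=\mathbb E\,\Delta(r+(1-r)T)$. Because $T>0$ almost surely, evaluating this at the largest maximizer of $|\Delta|$ shows that $\Delta=0$.

Finally, $\mathbb ET=(1-\mu)/\gamma$. So when $b'=1$, the solution is $X(r)=(1-r)/(1-\mu)$. This proves (ii). ∎

## 4 Optimal performance for regular and mhr distributions

The results of this section are proved in Appendix B.

### 4.1 Optimal mechanisms and performance

For $b\in[\mu,1]$, define
$$m_b(dp)=\frac{\mathbf 1_{[b,1]}(p)\,dp}{1-\mu}+\frac{b-\mu}{q(1-\mu)}\,\delta_1(dp).$$
Since $\int_r^1D_r(p)\,dp=(1-r)\mu$, we have the identity
$$\frac1{1-\mu}\Big[\int_b^1D_r(p)\,dp+b-\mu\Big]=r\qquad(0<b\le r\le1). \tag{10}$$
For $m_b$ this gives $S(r)=0$ when $r\ge b$, and $S(r)=(1-\mu)^{-1}\int_r^b(1-D_r)\,dp\ge0$ when $r<b$. So $m_b$ is feasible for every $\alpha$.

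**Theorem 2 (Maximin ratio for regular distributions).** *Let $\alpha=0$, so that $\mu=q\log(1/q)/(1-q)$ and $\eta=1/q_h-1$. Put*
$$J_0(b)=\frac{\log(1/b)+(b-\mu)/q}{1-\mu},\qquad A(b)=\frac1{1-\mu}\Big[\frac1\eta\log\frac{1+\eta}{1+\eta b}+\frac{q_h}q(b-\mu)\Big].$$
*For every interval $I$,*
$$\frac1{\mathcal R_0(I)}=\min_{\mu\le b\le1}\Big\{J_0(b)+\log^+\frac1{\eta A(b)}\Big\}.$$
*The function in braces is strictly convex. If $b^*$ is its minimizer, then (1) with $m=m_{b^*}$ is an optimal mechanism.*

*Suppose now that $q_h=q$. Let $q^*=e^{-L^*}\approx0.2333$, where $L^*$ is the unique positive solution of $L/(1-e^{-L})=1+\log(1+L)$.*

- *If $q\le q^*$, the log-uniform price on $[\mu,1]$ is optimal, and*
$$\mathcal R_0(q)=\frac{1-\mu}{\log(1/\mu)}.$$
- *If $q>q^*$, then $1/\mathcal R_0(q)=J_0(b^*)-\log(\gamma A(b^*))$ and the mechanism has a tail above $1$. Here $b^*$ is the smallest $b\in[\mu,1]$ satisfying*
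$$\Big(\frac1q-\frac1b\Big)\,\frac{\gamma b-\log(1+\gamma b)}{\gamma-\log(1+\gamma)}\ \ge\ \frac{\gamma b}{1+\gamma b}. \tag{11}$$

**Theorem 3 (Maximin ratio for mhr distributions).** *Let $\alpha=1$, so that $\gamma=\log(1/q)$, $\eta=\log(1/q_h)$ and $\mu=(1-q)/\gamma$. For every interval $I$, the number $1/\mathcal R_1(I)$ is the minimum of*
$$\frac Ma+\frac{\log(1/b)}{1-\mu}+M'+\log^+\frac G{Me^{-\eta a}+\frac{e^{-\eta b}-q_h}{\eta(1-\mu)}+q_hM'}$$
*over $M,M'\ge0$ and $0<a\le b\le1$ with $a<1$, subject to*
$$M+\frac{1-b}{1-\mu}+qM'\ge1,$$
$$\min_{0\le r\le a}\Big\{Mq^{\frac{a-r}{1-r}}+\frac{(1-r)\big(q^{\frac{b-r}{1-r}}-q\big)}{\gamma(1-\mu)}+qM'-r\Big\}\ge0.$$
*The function in braces is convex in $r$. At a minimizer, (1) with*
$$m=M\delta_a+\frac{\mathbf 1_{[b,1]}\,dp}{1-\mu}+M'\delta_1$$
*is an optimal mechanism.*

### 4.2 Performance analysis

With a deterministic price and regular demand, ABB's formula peaks at $q=1/4$, with ratio $2/3$. Randomization moves the peak.

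**Proposition 3 (The most informative conversion rate).** *The function $\mathcal R_0(q)$ has its unique maximum at $q^*$, where it equals approximately $0.6840$.*

The next result says when a plain log-uniform price is optimal for general $\alpha$.

**Proposition 4.** *Let $b_0=\max\{\mu,\ 2/(2+(2-\alpha)\gamma)\}$. Suppose that $A(m_\mu)\ge G$, as is the case whenever $\alpha\eta\ge1$. Then*
$$\frac{1-\mu}{\log(1/\mu)}\ \le\ \mathcal R_\alpha(I)\ \le\ \frac{1-\mu}{\log(1/b_0)+1-\mu/b_0}, \tag{12}$$
*and the log-uniform price on $[\mu,1]$ guarantees the lower bound.*

*If $A(m_\mu)>G$, the lower bound is exact if and only if $b_0=\mu$. The equality $b_0=\mu$ holds for every $q$ when $\alpha\le2/3$, and for no $q$ when $\alpha=1$.*

**On small and large probabilities of sale.** In both limits we obtain the leading constant as well as the order.

**Proposition 5.** *Fix $\alpha$. As $q\to0$,*
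$$\frac1{\mathcal R_\alpha(q)}=\begin{cases}\log(1/q)-\log\log(1/q)+o(1),&\alpha=0,\\ (1-\alpha)\log(1/q)+O(1),&0<\alpha<1,\\ \log\log(1/q)+O(1),&\alpha=1.\end{cases}$$
*As $q\to1$,*
$$\frac1{\mathcal R_\alpha(q)}=\log\frac1{1-q}+1+\log v_\alpha+o(1).$$

Proposition 3 in the arXiv version of ABB states the order $1/\log(1/q)$ for all $\alpha\in[0,1]$. The proof of its upper bound uses regular distributions that are not mhr. Our Proposition 5 confirms that order for $\alpha<1$ and shows that it fails for $\alpha=1$.

## 5 Conclusion

With one historical price, optimal randomized pricing is a finite-dimensional problem for every $\alpha$ and every interval of conversion rates. The solution is explicit for regular distributions. For mhr distributions it is given by a four-variable program, and for intermediate $\alpha$ by a family with at most six parameters. We do not claim an elementary formula in those cases beyond Proposition 4. It is open whether a similar count of free points determines the optimal mechanism when several prices have been observed.

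## Appendix A: Proofs and auxiliary results for Section 3

**Proof of Proposition 1.** The survival functions $D_r(p)\mathbf 1\{p\le1\}$ for $r<1$ and $H(p)\mathbf 1\{p\le r\}$ for $r\ge1$ belong to the class. Their optimal revenues are at least $r$ and $g(r)$, respectively. This proves necessity.

For sufficiency, fix $F\in\mathcal F_\alpha(I)$ and $r>0$ with $\bar F(r)>0$. We show that $\Psi$ earns at least $cr\bar F(r)$.

If $r<1$, the function $\Gamma^{-1}(\bar F(p)/\bar F(r))$ is convex on $[r,1]$, being an increasing affine function of $\Gamma^{-1}(\bar F(p))$. It vanishes at $r$ and is at most $\gamma$ at $1$. Hence $\bar F(p)\ge\bar F(r)D_r(p)$ on $(0,1]$, and the first inequality applies.

If $r\ge1$, let $x=\Gamma^{-1}(\bar F(r))/r$. By convexity, $x\ge\eta$ and $\bar F(p)\ge\Gamma(xp)$ for $p\le r$. For such $p$, the ratio $\Gamma(xp)/\Gamma(xr)$ is nondecreasing in $x$. Hence $\bar F(p)\ge\bar F(r)H(p)/H(r)$, and the second inequality applies. ∎

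**Proof of Proposition 2.** Let $m$ be feasible. Since $A(m)>g(1)$, the tail in (1) has mass $\log^+(G/A(m))$ before normalization. So $\Psi_m$ is a probability measure. For $r\ge1$,
$$J(m)\int_{[0,r]}g\,d\Psi_m=\max\Big\{A(m),\ \max_{[1,r]}g\Big\}\ge g(r).$$
By Proposition 1, $\Psi_m$ guarantees $1/J(m)$. In particular $\mathcal R_\alpha(I)>0$, since $\delta_1/q$ is feasible.

Conversely, suppose $\Psi$ guarantees $c>0$. Then $m(dp)=p\,\Psi(dp)/c$, restricted to $(0,1]$, is feasible. The function $B(r)=c^{-1}\int_{[0,r]}g\,d\Psi$ satisfies $B(1)=A(m)$ and $B(r-)\ge g(r)$ for $r>1$. Therefore
$$\frac{\Psi((1,\infty))}c=\int_{(1,\infty)}\frac{dB(r)}{g(r)}\ge\int_{(1,\infty)}\frac{dB(r)}{B(r-)}\ge\log\frac{B(\infty)}{B(1)}\ge\log^+\frac G{A(m)}.$$
Hence $1/c\ge J(m)$.

For attainment, note that $m((0,t])\le tJ(m)$. A minimizing sequence is therefore bounded and tight. The functional $J$ is weakly lower semicontinuous on the feasible set. The constraints with $r<1$ are weakly closed, and they imply the constraint at $r=1$. ∎

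**Proof of Lemma 1.** By dominated convergence, for $0<r<1$,
$$S'(r+)=\int_{(r,1]}E_r\,dm-1,\qquad S'(r-)=S'(r+)+\frac{\gamma\,m(\{r\})}{1-r}.$$
At a zero of $S\ge0$ we have $S'(r-)\le0\le S'(r+)$, which gives (a).

For (b), let $r$ range over $[u,v]$. Then $D_r(p)$ is constant in $r$ if $p\le u$ or $p=1$. If $v\le p<1$, it equals $\Gamma\big(\gamma-\gamma(1-p)/(1-r)\big)$, which is strictly convex in $r$. ∎

Lemma 2 rests on the following inequality.

**Lemma A-1 (Comparison).** *Let $0<b<1$ and $f\in C^2[b,1]$. Suppose that $-f'/k_b$ is nonnegative and nondecreasing, and that $f(1)\ge qf(b)$. Then every feasible $m$ satisfies*
$$\int f(\max\{p,b\})\,m(dp)\ge\frac1{1-\mu}\Big[\int_b^1f+(b-\mu)f(b)\Big].$$

*Proof.* Put $V=-f'/k_b$ and $Z(p,r)=k_r(p)/k_b(p)$ for $b\le r\le p<1$. Then $Z>0$ and $\partial_pZ\le0$. Consider the Volterra equation
$$Z(p,p)\rho(p)=V'(p)+\int_b^p\big(-\partial_pZ(p,r)\big)\rho(r)\,dr .$$
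Its data are continuous and nonnegative on compact subintervals of $[b,1)$. Successive approximation therefore gives a continuous solution $\rho\ge0$.

Let $\zeta=V(b)\delta_b+\rho(r)\,dr$ on $[b,1)$. Integrating the equation gives $-f'(p)=\int_{[b,p]}k_r(p)\,\zeta(dr)$. Integrating again gives
$$f(b)-f(p)=\int(1-D_r(p))\,\zeta(dr)\qquad(b\le p<1).$$
Letting $p\uparrow1$ shows that $\zeta([b,1))=(f(b)-f(1))/(1-q)$, which is at most $f(b)$.

Add an atom at $r=1$ so that $\zeta$ has total mass $f(b)$. Then $\int D_r(p)\,\zeta(dr)$ equals $f(\max\{p,b\})$ for $p<1$, and equals $qf(b)\le f(1)$ for $p=1$. Feasibility of $m$ gives
$$\int f(\max\{p,b\})\,m(dp)\ge\int r\,\zeta(dr).$$
Integrating the identity (10) against $\zeta$ shows that the right side has the stated value. ∎

**Proof of Lemma 2.** (a) Apply Lemma A-1 with $b=r$ and $f=CD_r-E_r$, where $C$ is a large constant. The function
$$\frac{-f'(p)}{k_r(p)}=C-\frac{1+(1+\beta)\theta_r(p)(1-p)}{1-r}$$
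is positive and nondecreasing, and $f(1)=Cq\ge qf(r)$. By Lemma 1(a), $\int f\,dm=Cr-1$. Using (10), $\int_r^1E_r=1-\mu$ and $E_r(r)=\gamma/(1-r)$, we obtain
$$Cr-1\ge Cr-1-\frac{\gamma(r-\mu)}{(1-r)(1-\mu)}.$$
Hence $r\ge\mu$.

(b) The hazard rate of $H$ is $1/(1/\eta+\beta p)$. It is at most $\theta_\mu(p)$ on $[\mu,1]$, so $-H'/k_\mu$ is nondecreasing. Also $H(1)\ge q\ge qH(\mu)$. Lemma A-1 with $b=\mu$ and $f=H$ gives
$$A(m)\ge\frac1{1-\mu}\int_\mu^1H .$$
The same hazard rate is at least $\varepsilon(1)$ on $[0,1]$, so $H(p)\ge q_he^{\varepsilon(1)(1-p)}$. Jensen's inequality now gives (b).

(c) Since $q_h<A(m)\le G$, we have $\varepsilon(1)<1$. Suppose $\varepsilon(1)\ge0.71$. Changing variables from $p$ to $\varepsilon$ and using $\beta\le1/2$,
$$\log\frac G{q_h}=\int_{\varepsilon(1)}^1\frac{1-x}{x(1-\beta x)}\,dx\le\frac{0.29^2/2}{0.71\cdot0.645}<0.092.$$
On the other hand, $\mu\le\int_0^1H\le\int_0^1e^{-0.71s}ds<0.72$. Part (b) then gives $\log(A(m)/q_h)>0.099$, contradicting $A(m)\le G$. ∎

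**Proof of Lemma 3.** We use the multiplier theorem in Luenberger (1969, §8.3, Theorem 1). It applies to a convex program with finite value whose constraint map takes values in an ordered normed space and sends some point into the interior of the negative cone. It provides a nonnegative continuous multiplier for which every optimal solution minimizes the Lagrangian and satisfies complementary slackness.

Write (P) as the minimization of $\int\tilde m(dp)/p+\log^+(G/t)$ over measures $\tilde m$ and numbers $t>0$. The constraints are $-S_{\tilde m}\le0$ in $C[0,1]$ and $t-A(\tilde m)\le0$. The point $\tilde m=(2/q)\delta_1$, $t=q_h$ is strictly feasible.

We obtain a measure $\nu\ge0$ with $\int S\,d\nu=0$ and a number $\lambda\ge0$ such that $(m,A(m))$ minimizes
$$\int\varphi\,d\tilde m+\int r\,\nu(dr)+\log^+(G/t)+\lambda t .$$
Minimality in $\tilde m$ gives $\varphi\ge0$ and $\int\varphi\,dm=0$. Minimality in $t$ gives the conditions on $\lambda$. ∎

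**Lemma A-2.** *If $\alpha=1$, every free point equals $a$.*

*Proof.* We keep the notation of Case 3, where now $\varepsilon(p)=\eta p$. Suppose $u>a$ is free. Then $u>p^*$, so $\lambda>0$ and $N(p^*)=2<N(u)$. In particular $\eta<1$ and $A(m)\le G$. We derive incompatible upper and lower bounds on $A(m)$.

*An upper bound on $A(m)$.* By (7) and Cauchy–Schwarz, $(1-h\varepsilon)^2\le(1-h)(2-h\varepsilon^2)$ at $u$. Equivalently, $h(2-2\varepsilon+\varepsilon^2)\le1$. Combining this with $N(u)=h\varepsilon(6-4\varepsilon+\varepsilon^2)>2$ gives
$$(\varepsilon-2)(\varepsilon^2-4\varepsilon+2)>0 .$$
Hence $\eta\ge\varepsilon(u)>2-\sqrt2>0.58$, and
$$\log\frac{A(m)}{q_h}\le\log\frac G{q_h}=\eta-1-\log\eta<0.125. \tag{13}$$

*A lower bound on the hazard rate of $D_{r_0}$.* Put $z=1-r_0$ and $\theta=1/y_{r_0}=\gamma/z$. We must have $Y(p^*)>y_{r_0}$. Otherwise $Q$ would be strictly decreasing on $[a,u]$, and (9) would give a contradiction.

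Using (3) and $N(p^*)=2$, and writing $\varepsilon^*=\eta p^*\le\eta$, we get
$$\theta>\frac1{Y(p^*)}=\eta\Big(\frac3{\varepsilon^*}+\frac1{2-\varepsilon^*}\Big)\ge3+\frac\eta{2-\eta}>3.4.$$
The middle inequality holds because $3/x+1/(2-x)$ decreases on $(0,1]$.

*A lower bound on $A(m)$.* If $z\ge1/2$, then $\gamma>1.7$, so $\mu=(1-e^{-\gamma})/\gamma<1/2$. Lemma 2(b) gives $\log(A(m)/q_h)>\eta/4>0.145$, contradicting (13).

Otherwise $\eta/\theta\le z<1/2$, because $\gamma\ge\eta$. On $\Sigma$ we have $D_{r_0}(p)=e^{-\gamma+\theta(1-p)}$. Since $S(r_0)=0$, the measure $\pi=D_{r_0}m/r_0$ is a probability measure. By Lemma 1(a), the mean of $1-p$ under $\pi$ is $z/(\theta(1-z))$. Now
$$\frac{A(m)}{q_h}=(1-z)e^{\theta z}\int e^{-(\theta-\eta)(1-p)}\,\pi(dp),$$
so Jensen's inequality gives
$$\log\frac{A(m)}{q_h}\ge\theta z+\log(1-z)-\Big(1-\frac\eta\theta\Big)\frac z{1-z}.$$
For fixed $\theta$ and $\eta$, the right side is concave in $z$. It therefore suffices to bound it at the two endpoints.

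- At $z=\eta/\theta<0.3$, it equals $\eta-z+\log(1-z)\ge\eta-2.2z\ge\eta(1-2.2/3.4)>0.2$.
- At $z=1/2$, it equals $\theta/2+\eta/\theta-1-\log2\ge1.7+0.58/3.4-1-\log2>0.17$.

Both bounds exceed $0.125$, which contradicts (13). ∎

## Appendix B: Proofs for Section 4

**Proof of Theorem 2.** By Theorem 1, an optimal $m$ has support $[b,1]$.

If $b<1$, its density on $[b,1)$ is $1/(1-\mu)$. The equation $S(1)=0$ then forces $b\ge\mu$ and $m=m_b$.

If $b=1$, then $m=M\delta_1$ with $M\ge1/q$. The objective $M+\log^+(G/(Mq_h))$ is strictly increasing for $M>1$, so $m=m_1$.

Every $m_b$ is feasible, so evaluating $J(m_b)$ with $G=1/\eta$ gives the formula.

The objective is the maximum of $J_0$ and $J_1=J_0-\log(\eta A)$. The function $J_0$ is strictly convex. So is $J_1$, because
$$(1-\mu)J_1''(b)\ge\frac1{b^2}-\frac\eta{(1+\eta b)^2A(b)}\qquad\text{and}\qquad\frac{\eta b^2}{(1+\eta b)^2}\le\frac\eta{(1+\eta)^2}<q_h<A(b).$$

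Now let $q_h=q$. Put $L=\log(1/q)$ and $\Lambda(x)=x-\log(1+x)$. Then
$$\mu=\frac L{e^L-1},\qquad\gamma\mu=L,\qquad A(b)=\frac{\Lambda(\gamma b)}{\Lambda(\gamma)},\qquad\gamma A(\mu)=\frac{\Lambda(L)}{1-\mu}.$$
Since $\mu$ is convex in $L$, the function $\chi(L)=\Lambda(L)-1+\mu$ is strictly convex. It starts at $0$ with slope $-1/2$ and tends to infinity. So it has a unique positive zero, which is $L^*$, and evaluation shows that $1.45<L^*<1.46$. Thus $\gamma A(\mu)\ge1$ exactly when $q\le q^*$.

If $q\le q^*$, the logarithmic term vanishes at $b=\mu$. Also $J_0$ increases on $[\mu,1]$, since $\mu>q$. Hence $b^*=\mu$.

If $q>q^*$, then $L<1.5$, so $e^L<1+L+L^2$. For $b\ge\mu$ this gives $b(1+\gamma b)\ge\mu(1+L)>1$. Consequently
$$(1-\mu)\,(J_0-\gamma A)'(b)=1-\frac1{b(1+\gamma b)}>0. \tag{14}$$
Let $b_1$ minimize $J_1$ on $[\mu,1]$. Suppose $\gamma A(b_1)\ge1$. Then $b_1>\mu$, and $J_1'(b_1)\ge(J_0-\gamma A)'(b_1)>0$ because $A'>0$. This is impossible at a minimizer.

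So $\gamma A(b_1)<1$, and therefore $b^*=b_1$. Finally, (11) is the inequality $J_1'(b)\ge0$, and it holds at $b=1$. ∎

**Proof of Theorem 3.** By Theorem 1, every optimal $m$ has the stated form, with $M=0$ if there is no free point. For a measure of this form, the displayed objective is $J(m)$. The two constraints say that $S(1)\ge0$ and that $S\ge0$ on $[0,a]$. Convexity on $[0,a]$ follows as in Lemma 1(b).

These constraints imply feasibility. Indeed, for $r\in[a,1)$,
$$S(r)=S(1)+(1-r)-\frac1{1-\mu}\int_b^1(1-D_r)\,dp\ \ge\ S(1),$$
because $\int_0^1(1-D_r)\,dp=(1-r)(1-\mu)$. The result follows from Proposition 2. ∎

**Proof of Proposition 3.** On $(0,q^*]$, the ratio $(1-\mu)/\log(1/\mu)$ increases strictly with $q$. Let $J^*=1/\mathcal R_0(q^*)$. Since $L^*<1.46$, we have $\mu>0.44$ at $q^*$, and so $1<J^*<1.47$.

For $q>q^*$, the inequality $-\log x\ge1-x$ and (14) give
$$\frac1{\mathcal R_0(q)}\ge J_0(\mu)+1-\gamma A(\mu)=J^*+\frac{\Theta(L)}{1-\mu},$$
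where
$$\Theta(L)=\log\frac1\mu-\Lambda(L)-(J^*-1)(1-\mu).$$
We have $\Theta(0+)=\Theta(L^*)=0$. The classical expansions of $\coth$ and $\sinh$ give
$$\mu=1-\frac L2+\sum_{j\ge1}\frac{2L^2}{L^2+4\pi^2j^2},\qquad\log\frac1\mu=\frac L2+\sum_{j\ge1}\log\Big(1+\frac{L^2}{4\pi^2j^2}\Big).$$
Each summand has its largest second derivative at $L=0$. Hence $\mu''\le1/6$ and $(\log(1/\mu))''\le1/12$. On $(0,L^*)$ it follows that
$$\Theta''\le\frac1{12}-\frac1{2.46^2}+\frac{0.47}6<0.$$
So $\Theta>0$ on $(0,L^*)$, and $\mathcal R_0(q)<\mathcal R_0(q^*)$. ∎

**Proof of Proposition 4.** The lower bound is $1/J(m_\mu)$.

For the upper bound, take $f(p)=1/p$. The derivative of $-f'/k_b$ has the sign of $\alpha p/2-y_b$. It is nonnegative on $[b,1]$ exactly when $b\ge2/(2+(2-\alpha)\gamma)$. Also $f(1)\ge qf(b_0)$, because $b_0\ge\mu>q$. Lemma A-1 with $b=b_0$ now gives the upper bound in (12). The two bounds coincide if $b_0=\mu$.

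Conversely, suppose $A(m_\mu)>G$ and $m_\mu$ is optimal. In Step 1 of Section 3.1 we then have $\lambda=0$ and $a=r_0=\mu$, and $\varphi=0$ on $[\mu,1)$. By (4) and (5), $Q(p)\ge\nu(\{\mu\})\ge Q(\mu)$ on this interval. Thus $Q'(\mu)\ge0$, which is the condition $b_0=\mu$.

If $\alpha\le2/3$, then $\Gamma(x)\ge(1+x/3)^{-3}$, so
$$\mu\ge\frac{1+\gamma/6}{(1+\gamma/3)^2}\ge\frac1{1+2\gamma/3}\ge\frac2{2+(2-\alpha)\gamma}.$$
If $\alpha=1$, the inequality $\mu<2/(2+\gamma)$ is equivalent to $\tanh(\gamma/2)<\gamma/2$, which always holds. ∎

**Proof of Proposition 5.** For small $q$ we have $A(m_\mu)\ge G$. When $\alpha=0$, this was shown in the proof of Theorem 2. When $\alpha>0$, it holds as soon as $\alpha\gamma\ge1$.

Since $\mu\ge(1-e^{-\gamma})/\gamma\ge1/(1+\gamma)$, we have $\mu\le b_0\le2\mu$. So (12) gives $1/\mathcal R_\alpha(q)=\log(1/\mu)+O(1)$ as $q\to0$, and the error is $o(1)$ when $b_0=\mu$. It remains to substitute $\mu=q\log(1/q)/(1-q)$ for $\alpha=0$, and $\mu=(1-q^\alpha)/(\alpha\gamma)$ for $\alpha>0$.

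For $q\to1$, every feasible $m$ satisfies
$$J(m)\ge A(m)+\log\frac G{A(m)}\ge1+\log G,$$
while $J(\delta_1/q)=1/q+\log^+G$. For $q$ near $1$ we have $G=v_\alpha/\gamma$, and $\gamma\sim1-q$. The result follows. ∎
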